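\documentclass[12pt,tbtags,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HB}{\mathcal{B}}
\newcommand{\HW}{\mathcal{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Superharmonicity and the Nevanlinna--Pick property]{Superharmonicity and the complete Nevanlinna--Pick property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which weighted Dirichlet spaces on the unit disc, of any order, have an equivalent norm with a normalized complete Nevanlinna--Pick kernel. The weight is only assumed to be essentially constant on hyperbolic discs of a fixed radius. Such a norm exists if and only if $1/K(z,z)$ is comparable to a superharmonic function, where $K$ is the reproducing kernel. We also show that every normalized space with concave shift is a space $D(\mu)$ with an equivalent norm. Up to renorming, the criterion therefore contains the theorems of Shimorin and of Luo and Rydhe. It also applies to the higher order Dirichlet type spaces that arise from $m$-isometries.
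\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HH$ is a reproducing kernel Hilbert space of holomorphic functions on the unit disc $\D$, and $K$ is its kernel. We call $K$ a \emph{normalized complete Nevanlinna--Pick} (CNP) kernel if
\begin{equation}\label{eq:CNP}
K(z,w)=\frac{1}{1-F(z,w)},
\end{equation}
where $F$ is positive semi-definite and $F(\cdot,0)=0$. Among kernels with $K(\cdot,0)=1$, these are the ones for which Pick's theorem holds with matrix-valued data~\cite{AM02}. The property has strong consequences for factorization~\cite{AHMR17}, interpolating sequences~\cite{AHMR19a} and weak products~\cite{Har23}, and these consequences survive a change to an equivalent norm. Following Aleman, Hartz, McCarthy and Richter~\cite{AHMR21}, we therefore call $\HH$ a \emph{complete Pick space} if it has an equivalent Hilbert space norm whose kernel is a normalized CNP kernel.

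When $\HH$ is given by its norm, there are two main ways to establish this property. The first requires rotational symmetry, and rests on Kaluza's lemma on log-convex sequences. It gives Agler's theorem for the Dirichlet space, see~\cite[Chapter~7]{AM02}, and a sufficient condition for radially weighted Besov spaces on the ball~\cite{AHMR19b}.

The second is due to Shimorin~\cite{Sh02}. It concerns the spaces $D(\mu)$ of Richter~\cite{Ri91} and Aleman~\cite{Al93}, with norm
\[
\|f\|_{D(\mu)}^2=\|f\|_{H^2}^2+\int_\D|f'|^2U_\mu\,dA,
\]
where $U_\mu\ge0$ is superharmonic and $dA$ is normalized area measure. Shimorin proved that their kernels are CNP. Luo and Rydhe~\cite{LR26} recently extended this to all spaces that are invariant under the backward shift and on which $T=M_z$ is \emph{concave}, that is, $T^{*2}T^2-2T^*T+I\le0$. These theorems need no symmetry, but they are of first order, since concavity forces $\|T^n\|^2=O(n)$. Both approaches give only sufficient conditions.

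\begin{question}\label{q:main}
Which weighted Dirichlet spaces, of arbitrary order and with no symmetry imposed on the weight, are complete Pick spaces?
\end{question}

There is one evident obstruction. If \eqref{eq:CNP} holds, then $1/K(z,z)$ is superharmonic, and a change of norm alters this function only by a bounded factor. We prove that for regular weights there is no other obstruction. Put $\delta(z)=1-|z|^2$ and $d\tau=\delta^{-2}dA$. For $x$ in the unit circle $\T$ and $0\le t\le1$, write $x_t=(1-t)x$.

\begin{definition}
A continuous function $W\colon\D\to(0,\infty)$ is a \emph{regular weight} if $W(z)/W(w)$ is bounded over all pairs $z,w$ at hyperbolic distance at most $1$. The space $\HB(W)$ consists of the holomorphic functions $f$ with
\begin{equation}\label{eq:norm}
\|f\|^2=\sum_{k<m}|f^{(k)}(0)|^2+\int_\D|\delta^mf^{(m)}|^2\,W\,d\tau<\infty,
\end{equation}
where $m$ is any sufficiently large integer. We also set
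\[
\kappa(x_t)=1+\int_t^1\frac{ds}{s\,W(x_s)}.
\]
\end{definition}

By Lemma~\ref{lem:synthesis}, the space does not depend on $m$, and $K(z,z)$ is comparable to $\kappa(z)$. The weights $\delta^2$, $\delta$ and $1$ give the Bergman, Hardy and Dirichlet spaces. Our main result answers Question~\ref{q:main} for all regular weights.

\begin{theorem}\label{thm:main}
For a regular weight $W$, the following are equivalent.
\begin{enumerate}
\item $\HB(W)$ is a complete Pick space.
\item $1/\kappa$ is comparable to a superharmonic function.
\item There are a superharmonic function $u$ and a constant $C$ such that $1/\kappa\le u\le CW$.
\end{enumerate}
\end{theorem}

One always has $1/\kappa\le CW$, so (3) holds whenever $W$ is superharmonic. The next theorem shows that this special case already accounts for all concave shifts. The normalization in it is harmless, by~\cite[Lemma~5.1]{LR26}.

\begin{theorem}\label{thm:concave}
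Suppose that $\HH$ is invariant under the forward and backward shifts, that $K(\cdot,0)=1$, and that $M_z$ is concave on $\HH$. Then $\HH=D(\mu)$ for some $\mu$, and
\[
\tfrac13\|f\|_{D(\mu)}\le\|f\|_\HH\le3\|f\|_{D(\mu)}.
\]
Moreover, $\HH=\HB(W)$ for the regular superharmonic weight $W=\delta+U_\mu$.
\end{theorem}

Up to equivalence of norms, Theorem~\ref{thm:main} thus contains the theorems of Shimorin and Luo--Rydhe. It also covers the following spaces, which Rydhe~\cite{Ry19} and Ghara, Gupta and Reza~\cite{GGR22} studied in connection with models for $m$-isometries.

\begin{corollary}\label{cor:higher}
Let $\mu_1,\ldots,\mu_n$ be finite positive measures on $\T$, with Poisson integrals $P[\mu_k]$. The space with squared norm
\[
\|f\|_{H^2}^2+\sum_{k=1}^n\int_\D|f^{(k)}|^2P[\mu_k]\,\delta^{k-1}\,dA
\]
is a complete Pick space.
\end{corollary}

Unlike the results of~\cite{LR26,Sh02}, Theorem~\ref{thm:main} does not assert that the given norm has a CNP kernel. That would be false even in Corollary~\ref{cor:higher}: if $\|z^k\|^2=1+\binom k2$, then $1-1/K$ has a negative Taylor coefficient. We do not treat irregular weights, or renormings whose kernels are not normalized.

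The main work is the implication (2)$\Rightarrow$(1). Our guide is the Dirichlet space of a rooted tree, for which $1-1/K$ telescopes into a sum of positive terms, see e.g.~\cite{Ro19}. We cut the disc into layers on which $\delta\kappa$ is essentially constant, and assign one term of a telescoping sum to each layer. Superharmonicity bounds the Marcinkiewicz integrals of the boundaries between the layers. This allows us to realize the terms by holomorphic functions with uniform smoothness. We then show that the resulting CNP kernel generates $\HB(W)$, by perturbing an integral representation in the manner of Coifman--Rochberg~\cite{CR80} and Frazier--Jawerth~\cite{FJ90}. A precedent for identifying a CNP space on the disc by a perturbation argument is the theorem of Alpay, Putinar and Vinnikov on smoothly embedded discs~\cite{APV03}.

Section~\ref{sec:prelim} collects facts about regular weights. Theorem~\ref{thm:concave} is proved in Section~\ref{sec:concave}. The easier implications of Theorem~\ref{thm:main} are in Section~\ref{sec:majorants}, and the construction is in Section~\ref{sec:main}. Section~\ref{sec:applications} contains Corollary~\ref{cor:higher} and further applications.

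\section{Preliminaries}\label{sec:prelim}

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on the weights and on parameters that have been fixed, and $X\approx Y$ if $X\lesssim Y\lesssim X$. For kernels, $K_1\succeq K_2$ means that $K_1-K_2$ is positive semi-definite. The space with kernel $K$ is $\HH(K)$, and $f\otimes f$ is the kernel $f(z)\overline{f(w)}$. The letters $x,y$ denote points of $\T$, and functions on $\T$ are differentiated with respect to arc length. Put
\begin{gather*}
\rho(z,w)=|1-z\overline w|,\qquad e_w(z)=\frac{\delta(w)}{1-z\overline w},\qquad \Gamma(z,w)=|e_w(z)|\le2,\\
\Gamma_{\alpha,\beta}(z,w)=\Gamma(z,w)^\alpha\,\Gamma(w,z)^\beta,\qquad\Theta=\Gamma_{1,1}.
\end{gather*}
Then $\rho(x_t,y_s)\approx t+s+|x-y|$, and $1-\Theta$ is the square of the pseudohyperbolic distance. We use the standard estimate~\cite[Theorem~1.7]{HKZ00}
\begin{equation}\label{eq:FR}
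\int_\D\Gamma_{\alpha,\beta}(z,w)\,d\tau(w)\lesssim1\qquad(\alpha>1,\ \beta>0).
\end{equation}
By Schur's test, $\Theta^\alpha$ is the kernel of a bounded operator on $L^2(\tau)$ when $\alpha>1$.

For $z=x_t$, let $z\wedge w=x_s$, where $s=\min(1,\rho(z,w))\ge t$. The point $p=z\wedge w$ satisfies $\delta(p)\approx\rho(p,z)\approx\rho(p,w)\approx\rho(z,w)$. For every $a\in\D$ we have $\rho(p,a)\lesssim\max(\rho(z,a),\rho(w,a))$, and hence
\begin{equation}\label{eq:wedge}
\Gamma(z,a)\,\Gamma(w,a)\lesssim\Gamma(p,a).
\end{equation}
We call a regular weight $U$ \emph{increasing} if $U(x_s)\lesssim U(x_t)$ for $t\le s$.

\begin{lemma}\label{lem:regular}
For a regular weight $U$, the following hold with some $A\ge1$.
\begin{enumerate}
\item[(a)] $U(w)\lesssim\Theta(z,w)^{-A}U(z)$.
\item[(b)] If $U$ is increasing, then $U(w)\lesssim\Gamma(z,w)^{-A}U(z)$.
\item[(c)] If $n>A+1$, $0<t\le1$ and $0\le s\le t$, then
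\[
\int_{t\le\rho(x_s,w)\le2t}\Gamma(x_s,w)^n\,U(w)\,d\tau(w)\lesssim U(x_t).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), iterate the definition along a geodesic. For (b), apply (a) to $z\wedge w$ and $w$, noting that $\Theta(z\wedge w,w)\approx\Gamma(z,w)$. In (c) we have $\Gamma(x_s,w)\approx\Theta(x_t,w)$, so (a) and \eqref{eq:FR} apply.
\end{proof}

An integer $m\ge1$ is \emph{admissible} for $W$ if, for some $\alpha$,
\begin{equation}\label{eq:admissible}
\int_\D\Gamma_{\alpha,2m-1/2}(z,w)\,W(z)\,d\tau(z)\lesssim W(w).
\end{equation}
All large $m$ are admissible, by Lemma~\ref{lem:regular}(a) and \eqref{eq:FR}. If $W$ is superharmonic, then $m=1$ is admissible, with $\alpha=3/2$, by the mean value inequality.

\begin{lemma}\label{lem:synthesis}
Let $W$ be regular and $m$ admissible. For all large integers $N$, the operator
\[
S_N\varphi=\int_\D\varphi(a)\,W(a)^{-1/2}e_a^N\,d\tau(a)
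\]
maps $L^2(\tau)$ boundedly onto the space defined by \eqref{eq:norm}. Consequently, all admissible $m$ give equivalent norms, polynomials are dense in $\HB(W)$, the weight $\kappa$ is regular, and $K(z,z)\approx\kappa(z)\gtrsim1/W(z)$.
\end{lemma}
\begin{proof}
We have $|\delta^m(e_a^N)^{(m)}|\lesssim\Gamma_{N,m}(\cdot,a)$ and $\Gamma_{N,m}^2=\Gamma_{2N-\alpha,1/2}\,\Gamma_{\alpha,2m-1/2}$. The Cauchy--Schwarz inequality, \eqref{eq:FR} and \eqref{eq:admissible} therefore bound the integral in \eqref{eq:norm}. The derivatives at $0$ are controlled because $W\gtrsim\delta^A$.

For surjectivity, use the Bergman formula $g=(N+m-1)\int g(a)\,e_a^{N+m}d\tau(a)$, valid for holomorphic $g\in L^1(\delta^{N+m}d\tau)$. Let $f\in\HB(W)$, and let $\varphi$ be a suitable constant multiple of $W^{1/2}\delta^m\overline a^{-m}f^{(m)}1_{|a|>1/2}$. The formula, applied to $f^{(m)}$, shows that $g=f-S_N\varphi$ is holomorphic for $|z|<2$. The injective operator $\mathcal D=\prod_{k<m}(N+k+z\frac d{dz})$ sends $e_a^N$ to a constant multiple of $\delta(a)^{-m}e_a^{N+m}$. Hence $g$ is a multiple of $S_N(W^{1/2}\delta^m\mathcal Dg)$, and $W^{1/2}\delta^m\mathcal Dg\in L^2(\tau)$ by \eqref{eq:admissible}.

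The range of $S_N$ does not depend on $m$. If $\varphi$ has compact support, then $S_N\varphi$ is holomorphic across $\T$, which gives the density of polynomials. Finally, $K(z,z)\approx\int\Gamma(z,a)^{2N}W(a)^{-1}d\tau(a)$. This is a regular weight that dominates $1/W$. It is $\lesssim\kappa(z)$ by Lemma~\ref{lem:regular}(c). Integration over a hyperbolic neighbourhood of the segment $[0,z]$ gives the reverse estimate.
\end{proof}

The following regular weights will be used throughout:
\[
\omega=\frac1\kappa,\qquad V=\frac\omega\delta,\qquad\lambda=\frac\omega W\lesssim1,\qquad c=\lambda\omega.
\]
By the definition of $\kappa$, we have $t\,\partial_t\,\omega(x_t)=c(x_t)$. In particular,
\begin{equation}\label{eq:flat}
\omega(x_s)\le(s/t)^{1/2}\omega(x_t)\qquad\text{if }\lambda(x_r)\le\tfrac12\text{ for }t<r<s.
\end{equation}

\section{Concave shifts up to equivalent norms}\label{sec:concave}

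\begin{proof}[Proof of Theorem~\ref{thm:concave}]
We use the following description from~\cite[Proposition~1.7 and Lemma~5.8]{LR26}. Polynomials are dense in $\HH$, and there are a contraction $C$ on a Hilbert space $\mathcal E$ and a vector $v\in\mathcal E$ such that every polynomial $f$ satisfies
\[
\|f\|_\HH^2=\|f\|_{H^2}^2+\|Y\|_{H^2(\mathcal E)}^2.
\]
Here $Y$ is the $\mathcal E$-valued polynomial determined by
\begin{equation}\label{eq:Y}
(z-C)Y(z)=f(z)v-f(C)v.
\end{equation}

Put $X(a)=(1-\overline aC)^{-1}v$ and $U=\delta\|X\|^2$. From $v=X-\overline aCX$ we get
\[
U=2\re\langle X,v\rangle-\|v\|^2-\|\overline a(1-C^*C)^{1/2}X\|^2,
\]
so $U$ is superharmonic, say $U=U_\mu$. By von Neumann's inequality, $(1-\overline aC)^{-1}(1-\overline bC)$ is uniformly bounded for $a,b$ at hyperbolic distance at most $1$. Thus $W=\delta+U$ is regular, and $D(\mu)=\HB(W)$ because $m=1$ is admissible. Polynomials are dense in both $\HH$ and $D(\mu)$. It remains to compare $\|Y\|$ with $J=(\int|f'|^2U\,dA)^{1/2}$ for a polynomial $f$. Replacing $C$ by $rC$ and letting $r\uparrow1$, we may assume that $\|C\|<1$.

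Let $Z$ be a unitary dilation of $C$, and let $g=\sum g_nz^n\in H^2(\mathcal E)$. As $Z$ is normal, both $\|(1-\overline aC)^{-1}g(a)\|$ and $\|(1-aC^*)^{-1}g(a)\|$ are at most $\|(1-aZ^*)^{-1}g(a)\|$. By Hardy's inequality,
\begin{equation}\label{eq:Hardy}
\int_\D\|(1-aZ^*)^{-1}g(a)\|^2\delta\,dA\le\sum_{n\ge0}\frac{(\|g_0\|+\dots+\|g_n\|)^2}{(n+1)(n+2)}\le4\|g\|^2.
\end{equation}
Moreover, $\int\|g'\|^2\delta\,dA$ and $\int\|(zg)'\|^2\delta\,dA$ are at most $\|g\|^2$.

Differentiating \eqref{eq:Y} gives
\[
f'(a)X(a)=(1-\overline aC)^{-1}Y(a)+(1-\overline aC)^{-1}(a-C)Y'(a).
\]
The operator in the last term is a contraction, so $J\le3\|Y\|$. Next, integrate the identity $f'(z)=2\int f'(a)(1-\overline az)^{-3}\delta(a)\,dA(a)$ and form the difference quotient. This yields
\[
Y(z)=\int_\D f'(a)\left(\frac{X(a)}{(1-\overline az)^2}+\frac{(1-\overline aC)^{-1}X(a)}{1-\overline az}\right)\delta(a)\,dA(a).
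\]
Hence
\[
\langle Y,g\rangle=\int_\D\big\langle f'(a)X(a),\,(zg)'(a)+(1-aC^*)^{-1}g(a)\big\rangle\,\delta(a)\,dA(a),
\]
and \eqref{eq:Hardy} gives $\|Y\|\le3J$.
\end{proof}

\section{Superharmonic majorants}\label{sec:majorants}

In Theorem~\ref{thm:main}, the implication (1)$\Rightarrow$(2) follows from \eqref{eq:CNP} and Lemma~\ref{lem:synthesis}, and (2)$\Rightarrow$(3) follows from $\omega\lesssim W$.

For (3)$\Rightarrow$(2), recall that the lower semicontinuous regularization of an infimum of positive superharmonic functions is superharmonic. It therefore suffices to find, for each $a\in\D$, a superharmonic function $u_a$ with $\omega\lesssim u_a$ on $\D$ and $u_a(a)\lesssim\omega(a)$, uniformly in $a$.

Let $u$ be as in (3). Its Riesz representation is $u(z)=\int\mathcal G(z,\zeta)\,d\mu(\zeta)$, where $\mu\ge0$ is a finite measure on $\overline\D$. The kernel $\mathcal G$ is the Poisson kernel for $\zeta\in\T$, and equals $\delta(\zeta)^{-1}\log(\rho(z,\zeta)^2/|z-\zeta|^2)$ for $\zeta\in\D$. In both cases
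\[
\frac{\delta(z)}{\rho(z,\zeta)^2}\le\mathcal G(z,\zeta)\le\frac{\delta(z)}{|z-\zeta|^2}.
\]

Write $a=x_t$. Let $r\in[t,1]$ be minimal with $\lambda(x_r)\ge1/2$, and put $r=1$ if there is no such number. Then $u(x_r)\lesssim W(x_r)\lesssim\omega(x_r)$, and $\omega(x_s)\le(s/t)^{1/2}\omega(a)$ for $t\le s\le r$ by \eqref{eq:flat}. Split $u=u_1+u_2$, where $u_1$ comes from the part of $\mu$ with $|\zeta-x|\le2r$. Put
\[
u_a=u_2+h,\qquad h=\omega(a)\re e_a^{-1/2}\approx\omega(a)\big(\rho(\cdot,a)/t\big)^{1/2}.
\]
If $|z-x|\le4r$, then $\omega(z)\lesssim\omega(a\wedge z)\lesssim h(z)$. If $|z-x|>4r$, the bounds for $\mathcal G$ give $u_1(z)\lesssim u(x_r)\lesssim\omega(x_r)\lesssim h(z)$. In both cases $\omega(z)\lesssim u_a(z)$. The bounds for $\mathcal G$ also give $u_2(a)\lesssim(t/r)\,u(x_r)\lesssim\omega(a)$. This proves (2).

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

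We assume (2) and prove (1). Invariant convolution with a smooth radial bump preserves superharmonicity, and changes a regular weight only by a bounded factor. We may therefore assume that $W$ is smooth, with $|\nabla^kW|\lesssim\delta^{-k}W$ for each $k$. Likewise, there is a smooth superharmonic function $u\approx\omega$ with $|\nabla u|\lesssim u/\delta$.

\subsection{Cutting the disc into layers}

\begin{lemma}\label{lem:increasing}
The weight $V$ is increasing, and so is $\lambda V^\gamma$ for some $\gamma\ge1$.
\end{lemma}
\begin{proof}
Comparison with the Green function outside a hyperbolic disc about $w$ gives $u(z)\gtrsim\omega(w)\Theta(z,w)$. Taking $z=x_t$ and $w=x_s$ with $t\le s$, we see that $V$ is increasing.

Let $r\in[t,s]$ be minimal with $\lambda(x_r)\ge1/2$, or $r=s$ if there is no such number. Then $\lambda(x_s)\lesssim\lambda(x_r)\lesssim(r/t)^A\lambda(x_t)$, where $A$ comes from Lemma~\ref{lem:regular}(a). By \eqref{eq:flat}, $(r/t)^{1/2}\lesssim V(x_t)/V(x_r)\lesssim V(x_t)/V(x_s)$. Take $\gamma=2A$.
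\end{proof}

We now fix parameters in the following order. Enlarge $A$ so that Lemma~\ref{lem:regular} holds for $\kappa$, $V$, $c$ and $\lambda V^\gamma$. Fix an admissible $m\ge\gamma+2$. The letter $B$ will denote various exponents that depend only on $A$, $\gamma$ and $m$. Fix an integer $N\ge m$, large enough for Lemma~\ref{lem:synthesis}, such that $N\ge B+2A+4$ for the finitely many values of $B$ that occur. Finally, let $\eta$ be a smooth non-increasing function, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$.

The next lemma is the only remaining use of superharmonicity.

\begin{lemma}\label{lem:layers}
There are $1$-Lipschitz functions $d_j\colon\T\to[0,1]$, $j\ge0$, with $d_0=1$ and $d_{j+1}\le d_j/2$, such that uniformly in $j$, $x$ and $0<t\le1$,
\begin{gather}
V(x_t)\gtrsim2^j\ \text{ if }t\le d_j(x),\qquad V(x_t)\lesssim2^j\ \text{ if }t\ge d_j(x),\label{eq:levels}\\
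\int_\T\frac{d_j(y)}{(d_j(y)+|x-y|)^2}\,|dy|\lesssim1.\label{eq:Marc}
\end{gather}
\end{lemma}
\begin{proof}
Let $v=u/\delta\approx V$, with $u$ scaled so that $v<1$ for $|z|\le1/2$. Fix $j\ge1$ and put
\[
s=2^j,\qquad L=\{s\le v\le2s\},\qquad d\nu=s^{-2}1_L\,\delta^2|\nabla v|^2dA\lesssim1_L\,dA.
\]
For $\Phi(v)=sv/(s+v)$ we have
\[
\Delta(\delta\Phi(v))=\Phi'\Delta u+(\Phi-v\Phi')\Delta\delta+\delta\Phi''|\nabla v|^2\le\delta\Phi''|\nabla v|^2\le0.
\]
On $L$ we have $\Phi''\approx-1/s$. Since $0<\delta\Phi(v)\le s\delta$ and the Green function dominates $\Theta$, the Riesz representation gives
\begin{equation}\label{eq:nu}
\int\rho(z,w)^{-2}\,d\nu(w)\lesssim1\qquad(z\in\overline\D).
\end{equation}
Define
\[
q_j=\int\beta_w\,d\nu(w),\qquad\beta_w(x)=\frac1{\delta(w)}\,\eta\Big(\frac{\rho(x,w)}{8\delta(w)}\Big).
\]
The function $\beta_w$ is a smooth bump of width $\approx\delta(w)$ and height $1/\delta(w)$. Hence $|\nabla P[\beta_w]|\lesssim\rho(\cdot,w)^{-2}$ on $\overline\D$. By \eqref{eq:nu}, the functions $P[q_j]$ are uniformly Lipschitz on $\overline\D$.

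We claim that \eqref{eq:levels} holds with $q_j$ in place of $d_j$. The points with $\delta(w)<h$ contribute $O(h)$ to $q_j(x)$. In particular $q_j\lesssim1$. Moreover, if $t\le q_j(x)$, then $L$ contains a point $w$ with $\delta(w)\gtrsim t$ and $\rho(x,w)\le4\delta(w)$. Thus $V(x_t)\gtrsim V(w)\approx2^j$.

Conversely, suppose that $V(x_t)\ge C2^j$, with $C$ large. Then $v$ passes through the whole interval $[s,2s]$ on each curve $r\mapsto(1-r)xe^{i\theta r}$, $t\le r\le1$, where $|\theta|\le1$. Along such a curve, the Cauchy--Schwarz inequality gives
\[
s^2\lesssim\Big(\int_t^11_L|\nabla v|\,dr\Big)^2\le\frac1t\int_t^11_L\,r^2|\nabla v|^2\,dr.
\]
At the points $w\in L$ of these curves, $\beta_w(x)\approx1/r$ and $dA\approx r\,dr\,d\theta$. Integration in $\theta$ yields $q_j(x)\gtrsim t$. As $V$ is regular, the claim follows.

Again by regularity, the claim is unaffected if all $q_j$ are multiplied by one small constant. We may thus assume that $q_j\le1$ and that $P[q_j]$ is $1$-Lipschitz. Put
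\[
q_0=1,\qquad d_j=\min_{0\le i\le j}2^{i-j}q_i.
\]
The first half of \eqref{eq:levels} holds because $d_j\le q_j$. The second holds because $V(x_t)\lesssim(t'/t)V(x_{t'})$ for $t\le t'$. Finally, $P[d_j](x_t)\le\min_i2^{i-j}P[q_i](x_t)\le d_j(x)+t$. Hence
\[
\int_\T\frac{d_j(y)}{(t+|x-y|)^2}\,|dy|\lesssim1\qquad(t\ge d_j(x),\ t>0).
\]
Let $t\downarrow d_j(x)$, and note that $d_j(x)+|x-y|\approx d_j(y)+|x-y|$.
\end{proof}

For each $j$, take a Whitney partition of unity $(\chi_I)_{I\in\HW_j}$ on the open set $\{d_j>0\}$, as in~\cite[Chapter~VI]{St70}. The arcs $I=\{|x-y_I|\le\ell_I/10\}$, where $\ell_I=d_j(y_I)$, have bounded overlap. The function $\chi_I\ge0$ is supported in $I$, and $|\chi_I^{(k)}|\lesssim\ell_I^{-k}$. A sum over $I$ with no stated range runs over the disjoint union of all $\HW_j$. Only finitely many $\ell_I$ exceed a given positive number. Put
\[
w_I=(1-\ell_I)y_I,\qquad c_I=c(w_I).
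\]
For $I\in\HW_j$ we have $V(w_I)\approx2^j$ and $c_I\lesssim2^j\ell_I$. It follows that a hyperbolic disc of radius $1$ contains a bounded number of the points $w_I$. Lemma~\ref{lem:regular}(c) therefore also applies to sums over $I$.

By \eqref{eq:Marc}, $\sum_{I\in\HW_j}\Gamma(z,w_I)^2\lesssim1$. By Lemma~\ref{lem:regular}(b), $\Gamma(z,w_I)^A\lesssim\min(1,2^{-j}V(z))$ for $I\in\HW_j$. Summing over $j$, we obtain
\begin{equation}\label{eq:sum}
\sum_IV(w_I)^\alpha\,\Gamma(z,w_I)^{2A+2}\lesssim V(z)^\alpha\qquad(\alpha=\tfrac12,\,1).
\end{equation}

Next we set up the telescoping sum. The function $\tilde d_j=\sum_{I\in\HW_j}\ell_I\chi_I$ lies between $\frac{10}{11}d_j$ and $\min(1,\frac{10}9d_j)$. Where $d_j>0$, it satisfies $|\tilde d_j^{(k)}|\lesssim d_j^{1-k}$. Define
\[
\psi_j(x)=\omega(x_{\tilde d_j(x)}),
\]
with $\psi_j=0$ where $d_j=0$. Then $1=\psi_0\ge\psi_1\ge\cdots$, with limit $\psi_\infty(x)=\lim_{t\to0}\omega(x_t)$. By \eqref{eq:levels} and the chain rule,
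\begin{equation}\label{eq:psi}
\psi_j\approx2^jd_j,\qquad|\psi_j^{(k)}|\lesssim2^jd_j^{1-k},\qquad
\psi_j-\psi_{j+1}=\int_{\tilde d_{j+1}}^{\tilde d_j}c(x_t)\,\frac{dt}t.
\end{equation}

Fix a small $\epsilon_0>0$. Call $I\in\HW_j$ \emph{thin} if $d_{j+1}\ge\epsilon_0d_j$ on $I$, and \emph{thick} otherwise. If $I$ is thick, there is $x\in I$ such that $V(x_t)\approx2^j$ for $\epsilon_0d_j(x)\le t\le d_j(x)$, with constants independent of $\epsilon_0$. When $\epsilon_0$ is small enough, \eqref{eq:flat} forces $\lambda>1/2$ somewhere on this segment. Hence $c_I\approx2^j\ell_I$ for thick $I$. In both cases \eqref{eq:psi} now gives
\begin{equation}\label{eq:increment}
\psi_j-\psi_{j+1}\approx c_I\qquad\text{on }I\in\HW_j.
\end{equation}

\subsection{A holomorphic partition of unity}

We measure smoothness by the functions
\[
D_0^a=1,\qquad D_k^a(z)=\delta(a)^{-k}\Big(1+\frac{\kappa(z)}{\kappa(a)}\Big)^{k-1}\quad(k\ge1).
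\]
They satisfy $D_k^aD_l^a\le D_{k+l}^a$, and $D_k^a(rz)\le D_k^a(z)$ for $0<r<1$. A holomorphic function $g$ has \emph{type} $(a,n)$ if
\[
|g^{(k)}|\lesssim\Gamma(\cdot,a)^nD_k^a\qquad(0\le k\le m).
\]
The exponents $n$ add under multiplication, and $e_a^n$ has type $(a,n)$ for each integer $n$. Replacing $g(z)$ by $g(rz)$ preserves the type, uniformly for $1-\delta(a)\le r<1$.

Since $W=\delta V/\lambda$, and since $\kappa$ and $\lambda V^\gamma$ are increasing,
\begin{align*}
\delta(z)^mD_m^a(z)&\lesssim\Gamma(z,a)^{-B}\,\frac{\delta(z)}{\delta(a)}\Big(\frac{V(a)}{V(z)}\Big)^{m-1},\\
\frac{W(z)}{W(a)}&\lesssim\Gamma(z,a)^{-A}\,\frac{\delta(z)}{\delta(a)}\Big(\frac{V(z)}{V(a)}\Big)^{1+\gamma}.
\end{align*}
As $V$ is increasing and $m\ge\gamma+2$, it follows that
\begin{equation}\label{eq:molecule}
\Big(\frac{W(z)}{W(a)}\Big)^{1/2}\delta(z)^mD_m^a(z)\lesssim\Gamma(z,a)^{-B}\,\Theta(z,a)^{3/2}.
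\end{equation}

\begin{proposition}\label{prop:partition}
There are functions $b_I=c_I^{1/2}e_{w_I}^NO_I$, with $O_I$ and $1/O_I$ of type $(w_I,0)$ uniformly in $I$, such that for all $x\in\T$ and $j\ge0$,
\begin{equation}\label{eq:partition}
\sum_I|b_I(x)|^2=1-\psi_\infty(x),\qquad
\sum_{I\in\HW_j,\ I\ni x}|b_I(x)|^2\ge\frac{\psi_j(x)-\psi_{j+1}(x)}2.
\end{equation}
\end{proposition}

One would like to take $|b_I|^2=\chi_I(\psi_j-\psi_{j+1})$, but $b_I$ cannot vanish on an arc. We give each $b_I$ a small tail, and subtract the tails from the earlier layers.

\begin{proof}
\emph{Step 1: distributing the tails.} For $I\in\HW_i$, put $\eta_{I,0}=1$, $\eta_{I,i+1}=0$, and $\eta_{I,j}(x)=\eta(|x-y_I|/d_j(y_I))$ for $1\le j\le i$. Define non-negative functions on $\T$ by
\[
T_{I,j}=c_I|e_{w_I}|^{2N}(\eta_{I,j}-\eta_{I,j+1}),\qquad T_j=\sum_{i\ge j}\sum_{I\in\HW_i}T_{I,j}.
\]
Then $\sum_jT_j=\sum_Ic_I|e_{w_I}|^{2N}$.

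Fix $j$. For $I\in\HW_i$ with $i\ge j$, let $r_I=d_{\min(i,j+1)}(y_I)$. On the support of $T_{I,j}$ we have
\begin{gather*}
d_{j+1}(x)\lesssim r_I+|x-y_I|\approx\rho(x,w_I)\lesssim d_j(x),\\
|T_{I,j}^{(k)}(x)|\lesssim c_I\,\Gamma(x,w_I)^{2N}\rho(x,w_I)^{-k}.
\end{gather*}
Apply Lemma~\ref{lem:regular}(c) to the weight $c$, at the dyadic scales between $d_{j+1}(x)$ and $d_j(x)$. Together with \eqref{eq:psi}, this gives
\begin{equation}\label{eq:T1}
|T_j^{(k)}|\lesssim d_{j+1}^{-k}\,(\psi_j-\psi_{j+1}),
\end{equation}
on all of $\T$ for $k=0$, and on $\{d_{j+1}>0\}$ for $k\ge1$. Since $c_I\lesssim2^i\ell_I$ and $\ell_I\le2^{j+1-i}r_I$, we also have
\begin{equation}\label{eq:T2}
|T_{I,j}^{(k)}(x)|\lesssim2^{2j-i}\ell_I\,\frac{r_I^2}{(r_I+|x-y_I|)^{2+k}}.
\end{equation}
By \eqref{eq:T1}, there is $\epsilon>0$, independent of $j$, such that
\[
\Phi_j:=\psi_j-\psi_{j+1}-\epsilon T_j\ge\tfrac12(\psi_j-\psi_{j+1}).
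\]

\emph{Step 2: smoothness of $\Phi_j$.} For a Lipschitz function $f$ on $\T$ that is smooth on $\{d_{j+1}>0\}$, put
\begin{gather*}
\mathcal Jf(x)=\int_0^\pi|f(xe^{i\sigma})+f(xe^{-i\sigma})-2f(x)|\,\frac{d\sigma}{\sigma^2},\\
[f]_j=\operatorname{Lip}(f)+\sup\mathcal Jf+\sum_{k=2}^{m+1}\ \sup_{d_{j+1}>0}d_{j+1}^{k-1}|f^{(k)}|.
\end{gather*}
We claim that $[\Phi_j]_j\lesssim2^j$.

For $\psi_j$ and $\psi_{j+1}$, all terms except $\mathcal J$ are covered by \eqref{eq:psi}. In $\mathcal J\psi_j(x)$, use the bound on $\psi_j''$ for $\sigma\le d_j(x)/2$. For larger $\sigma$, use $\psi_j\lesssim2^jd_j$ and \eqref{eq:Marc}. The same argument applies to $\psi_{j+1}$.

For $T_{I,j}$, split the integral $\mathcal J$ at $\sigma=(r_I+|x-y_I|)/2$. Then \eqref{eq:T2} gives, for $1\le k\le m+1$,
\[
\mathcal JT_{I,j}(x)+d_{j+1}(x)^{k-1}|T_{I,j}^{(k)}(x)|\lesssim2^{2j-i}\ell_I\,\frac{r_I}{(r_I+|x-y_I|)^2}.
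\]
On $I$ we have $d_{\min(i,j+1)}\approx r_I$. By \eqref{eq:Marc}, the sum over $I\in\HW_i$ is therefore $\lesssim2^{2j-i}$. Summation over $i\ge j$ proves the claim.

\emph{Step 3: localization.} For $I\in\HW_j$, define
\[
\phi_I=\frac{\chi_I\Phi_j}{c_I|e_{w_I}|^{2N}},\qquad f_I=\log(\epsilon+\phi_I).
\]
By \eqref{eq:increment}, $0\le\phi_I\lesssim1$, so $|f_I|\lesssim1$. We claim that $[f_I]_j\lesssim1/\ell_I$.

If $I$ is thin, then \eqref{eq:psi} and \eqref{eq:T1} give $|\Phi_j^{(k)}|\lesssim c_I\ell_I^{-k}$ on $I$. Hence $|f_I^{(k)}|\lesssim\ell_I^{-k}$, which suffices. If $I$ is thick, then $[\Phi_j/c_I]_j\lesssim1/\ell_I$ by Step~2. This bound survives multiplication by the smooth bump $\chi_I|e_{w_I}|^{-2N}$ and composition with $\log(\epsilon+\cdot)$. For the derivatives, this follows from the product and chain rules and $d_{j+1}\lesssim\ell_I$ on $I$. In $\mathcal J$, the range $\sigma\ge\ell_I$ is controlled by boundedness. For $\sigma\le\ell_I$, each operation multiplies the second difference by a bounded factor and adds $O(\sigma^2/\ell_I^2)$.

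\emph{Step 4: outer functions.} Let $h_I$ be the Herglotz integral of $f_I$, so that $\re h_I=P[f_I]$. We claim that
\begin{equation}\label{eq:Herglotz}
|h_I^{(k)}(x_t)|\lesssim\ell_I^{-1}\,(t+d_{j+1}(x))^{1-k}\qquad(1\le k\le m).
\end{equation}
The angular derivative of $P[f_I]$ is bounded by $\operatorname{Lip}(f_I)$. The radial derivative of the Poisson kernel is even, has mean zero, and is $O(\sigma^{-2})$. So the radial derivative of $P[f_I]$ is $\lesssim\sup\mathcal Jf_I$. This proves the case $k=1$, and Cauchy's estimates give \eqref{eq:Herglotz} when $t\ge d:=d_{j+1}(x)$.

For $t<d$ and $k\ge2$, note that $izh_I'$ is the Herglotz integral of $f_I'$. Split $f_I'$ using the cutoff $\eta(|\cdot-x|/d)$. One part is $O(1/\ell_I)$ and vanishes within distance $d/4$ of $x$. The other is a bump of width $d$ whose $n$th derivative is $O(\ell_I^{-1}d^{-n})$ for $n\le m$. For both parts, the $(k-1)$th derivative of the Herglotz integral at $x_t$ is $O(\ell_I^{-1}d^{1-k})$. This proves \eqref{eq:Herglotz}.

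By \eqref{eq:levels} and the monotonicity of $\omega$, we have $\omega(x_t)\lesssim2^j(t+d_{j+1}(x))$. Therefore
\[
(t+d_{j+1}(x))^{-1}\lesssim2^j\kappa(x_t)\approx\ell_I^{-1}\kappa(x_t)/\kappa(w_I).
\]
It follows that $O_I=\exp(h_I/2)$ and $1/O_I$ have type $(w_I,0)$. On $\T$,
\[
|b_I|^2=\epsilon c_I|e_{w_I}|^{2N}+\chi_I\Phi_j.
\]
When we sum over $I$, the tails cancel, and \eqref{eq:partition} follows.
\end{proof}

\subsection{The kernel}

For $\re\xi\ge0$, let
\[
E(\xi)=\int_0^\infty\frac{e^{-s}\,ds}{1+s\xi}.
\]
Every derivative of $E$ is bounded, and $E(\xi)=1-\xi+O(|\xi|^2)$. Moreover, $|E|\le1$, and $\sup_{|\xi|\ge\xi_0}|E(\xi)|<1$ for each $\xi_0>0$. With a constant $M\ge1$ to be fixed in Lemma~\ref{lem:size}, define
\[
E_I(z,z')=E\Big(\frac{M(1-z\overline{z'})}{\ell_I}\Big),\qquad F_I=(b_I\otimes b_I)\,E_I,\qquad\Psi=1-\sum_IF_I.
\]
The kernel $E_I$ is a power series in $z\overline{z'}$ with coefficients
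\begin{equation}\label{eq:coeff}
\int_0^\infty e^{-s}(1-\sigma_s)\,\sigma_s^n\,ds,\qquad\sigma_s=\frac{sM}{\ell_I+sM}.
\end{equation}
Hence $F_I\succeq0$. The series $\sum F_I$ converges, since $\sum|b_I|^2\le1$ on $\D$ by \eqref{eq:partition}. We will show that $\HH(1/\Psi)=\HB(W)$.

\begin{lemma}\label{lem:size}
If $M$ is large enough, then $|\Psi(z,z')|\gtrsim\omega(z\wedge z')$. Moreover, for $z=x_t$,
\begin{equation}\label{eq:diagonal}
\omega(z)\lesssim\Psi(z,z)\le1-\sum_{\ell_I>t}F_I(z,z)\lesssim\omega(z).
\end{equation}
\end{lemma}
\begin{proof}
Put $\Psi_0=1-\sum|b_I|^2\ge0$ and $X_I=\frac12(|b_I(z)|^2+|b_I(z')|^2)-F_I(z,z')$. Then $\re X_I\ge0$, and
\[
\Psi(z,z')=\tfrac12\big(\Psi_0(z)+\Psi_0(z')\big)+\sum_IX_I.
\]
The factor $E_I$ prevents cancellation in this sum. Let $\xi=M(1-z\overline{z'})/\ell_I$. We have $|b_I'/b_I|\lesssim1/\ell_I$ and $|z-z'|\le\rho(z,z')$. So for $|\xi|\le1$,
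\[
X_I=|b_I(z)|^2\,\xi\,\big(1+O(1/M)+O(|\xi|)\big),
\]
with constants independent of $M$. Fix $M$ and $\xi_0$ so that the total error in the bracket is at most $1/2$ when $|\xi|\le\xi_0$. For such $\xi$, the argument of $X_I$ is within $\pi/6$ of that of $1-z\overline{z'}$. For $|\xi|>\xi_0$ we have $\re X_I\gtrsim|b_I(z)|^2+|b_I(z')|^2\ge|X_I|$.

Thus the positive reals and all the $X_I$ lie in one sector, whose opening is less than $\pi$ by a fixed amount. Writing $z=x_t$ and $z\wedge z'=x_s$, we obtain
\[
|\Psi(z,z')|\gtrsim Y(z):=\Psi_0(z)+\sum_I|b_I(z)|^2\min(1,s/\ell_I).
\]
For fixed $s$, the function $Y=1-\sum_{\ell_I>s}(1-s/\ell_I)|b_I|^2$ is superharmonic, and it is continuous on $\overline\D$. Given $y\in\T$, choose $j$ with $d_{j+1}(y)<s\le d_j(y)$. By \eqref{eq:partition} and \eqref{eq:psi}, at the point $y$,
\[
Y\gtrsim\psi_{j+1}+(\psi_j-\psi_{j+1})\frac s{d_j}\ge\frac{s\psi_j}{d_j}\approx2^js\approx\omega(y_s).
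\]
The arc $|y-x|\le s$ has harmonic measure $\gtrsim1$ at $z$, so $Y(z)\gtrsim\omega(x_s)$. This proves the lower bounds.

For the upper bound, suppose that $\ell_I>t$. Differentiating along the segment from $x$ to $z$ gives
\[
\big|F_I(z,z)-|b_I(x)|^2\big|\lesssim c_I\,\Gamma(z,w_I)^{2N}\,t/\ell_I\lesssim t\,V(w_I)\,\Gamma(z,w_I)^{2N}.
\]
These errors sum to $O(\omega(z))$ by \eqref{eq:sum}. Since $\psi_\infty(x)\le\omega(z)$, it remains to estimate $\sum_{\ell_I\le t}|b_I(x)|^2$. The terms with $\rho(x,w_I)\ge t$ are again $\lesssim tV(w_I)\Gamma(z,w_I)^{2N}$. By Lemma~\ref{lem:regular}(c), the sum of the other terms is $\lesssim\int_0^tc(x_r)\,dr/r\le\omega(z)$.
\end{proof}

Below, $\partial$ acts on the first variable of a kernel and $\overline\partial$ on the second.

\begin{lemma}\label{lem:derivatives}
Let $p=z\wedge z'$, $0\le k,l\le m$ and $n=k+l\ge1$. Then
\[
\sum_I|\partial^k\overline\partial^lF_I(z,z')|\lesssim\omega(p)\,\lambda(p)^{n/(2m)}D_k^p(z)\,D_l^p(z').
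\]
\end{lemma}
\begin{proof}
Write $w=w_I$, $\Gamma=\Gamma(p,w)$ and $\vartheta=V(w)/V(p)$. We have $|\partial^k\overline\partial^lE_I|\lesssim\ell_I^{-k-l}$. By Proposition~\ref{prop:partition} and \eqref{eq:wedge},
\[
|\partial^k\overline\partial^lF_I(z,z')|\lesssim\omega(w)\lambda(w)\,\Gamma^ND_k^w(z)\,D_l^w(z').
\]
By Lemma~\ref{lem:regular}(b), both $\vartheta$ and $\omega(p)/\omega(w)$ are $\lesssim\Gamma^{-A}$. Also $\delta(p)/\delta(w)=\vartheta\,\omega(p)/\omega(w)$. Hence
\[
D_k^w\lesssim\Gamma^{-B}\,\vartheta^k\,\frac{\omega(p)}{\omega(w)}\,D_k^p\qquad(k\ge1).
\]
The term corresponding to $I$ is therefore at most a constant times
\[
\omega(p)\,\lambda(w)\,\vartheta^n\,\Gamma^{N-B}D_k^p(z)\,D_l^p(z').
\]
As $\lambda\lesssim1$ and $\lambda V^\gamma$ is increasing,
\[
\lambda(w)\lesssim\lambda(w)^{n/(2m)}\lesssim\Gamma^{-A}\lambda(p)^{n/(2m)}\vartheta^{-\gamma n/(2m)}.
\]
The resulting exponent of $\vartheta$ lies in $[1/2,2m]$. We may replace it by $1/2$ at the cost of increasing $B$. Now \eqref{eq:sum} completes the proof.
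\end{proof}

\subsection{Identifying the space}

In the rest of this section, $K$ denotes the kernel $1/\Psi$.

\begin{proposition}\label{prop:upper}
We have $\HH(K)\subseteq\HB(W)$. More precisely, for fixed $k,l\ge m$,
\begin{equation}\label{eq:Gram}
\big(W(z)W(z')\big)^{1/2}\,\delta(z)^k\delta(z')^l\,|\partial^k\overline\partial^lK(z,z')|\lesssim\Theta(z,z')^{3/2}.
\end{equation}
\end{proposition}
\begin{proof}
The function $\partial^m\overline\partial^mK$ is a linear combination of products
\[
\Psi^{-1}\prod_i\Psi^{-1}\partial^{k_i}\overline\partial^{l_i}\Psi,\qquad k_i+l_i\ge1,\quad\sum k_i=\sum l_i=m.
\]
Let $p=z\wedge z'$. Since $\lambda/\omega=1/W$, Lemmas~\ref{lem:size} and~\ref{lem:derivatives} give
\[
|\partial^m\overline\partial^mK(z,z')|\lesssim W(p)^{-1}D_m^p(z)\,D_m^p(z').
\]
Now $\Gamma(z,p)\approx\Gamma(z',p)\approx1$ and $\Theta(z,p)\Theta(z',p)\approx\Theta(z,z')$. So \eqref{eq:molecule} yields \eqref{eq:Gram} for $k=l=m$. Cauchy's estimates give the other cases.

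By Schur's test, for $\varphi\in L^2(\tau)$ with compact support,
\begin{equation}\label{eq:Bessel}
\Big\|\int\varphi(a)\,W(a)^{1/2}\delta(a)^l\,\overline\partial^lK(\cdot,a)\,d\tau(a)\Big\|_{\HH(K)}\lesssim\|\varphi\|_{L^2(\tau)}.
\end{equation}
Pairing with $f\in\HH(K)$, for $l=m$, bounds the integral in \eqref{eq:norm}.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\HB(W)\subseteq\HH(K)$.
\end{proposition}
\begin{proof}
Let $n=N+2$. We construct functions $g_a$, $a\in\D$, such that
\[
S\varphi=\int_\D\varphi(a)\,W(a)^{-1/2}g_a\,d\tau(a)
\]
defines a bounded operator from $L^2(\tau)$ to $\HH(K)$, and such that $S-S_{n+1}$ has arbitrarily small norm as an operator into $\HB(W)$. This suffices, since $S_{n+1}$ is surjective and the surjective operators form an open set. Put
\[
H(z,a)=\Big(\frac{W(z)}{W(a)}\Big)^{1/2}\delta(z)^m\,\big|(g_a-e_a^{n+1})^{(m)}(z)\big|.
\]
We use the following observation twice. Suppose that $H\le C\Theta^{3/2}$ with $C$ fixed, and that $H\to0$ uniformly over pairs at any bounded hyperbolic distance. Then $H\le o(1)\Theta^{5/4}$, so the operator with kernel $H$ tends to $0$ in norm on $L^2(\tau)$.

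Let $R$ be large. Call $a$ \emph{far} if its hyperbolic distance to every $w_I$ exceeds $R$, and \emph{near} otherwise. The origin is one of the $w_I$.

\emph{Far points.} Define
\[
g_a=\frac{\Psi(a,a)\,\delta(a)^n}{n!\,a^n}\,\overline\partial^nK(\cdot,a).
\]
Since $\Psi(a,a)\lesssim W(a)$, this part of $S$ is bounded by \eqref{eq:Bessel}. By \eqref{eq:Gram} and \eqref{eq:molecule}, $H\lesssim\Theta^{3/2}$, with a constant independent of $R$.

Consider any sequence of far points $a=x_t$ with $R\to\infty$. Use the coordinate $\zeta$ given by $z=x(1-t\zeta)$, so that in the limit $\zeta$ ranges over the right half-plane. We claim that
\begin{equation}\label{eq:limit}
\frac{\Psi(z,z')}{\Psi(a,a)}\longrightarrow\frac{\zeta+\overline{\zeta'}}2\qquad\text{locally uniformly.}
\end{equation}
Every point $y_{d_j(y)}\in\D$ is at bounded hyperbolic distance from some $w_I$. Hence the hyperbolic disc of radius $R/2$ about $a$ lies in a single layer $\{y_s: d_{j+1}(y)<s<d_j(y)\}$. On this disc $V\approx V(a)$, with constants independent of $R$. By \eqref{eq:diagonal} and Lemma~\ref{lem:derivatives}, the functions in \eqref{eq:limit} form a normal family. On the diagonal, any limit is comparable to $\re\zeta$ and equals $1$ at $\zeta=1$. It is also harmonic there, since by \eqref{eq:sum},
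\begin{align*}
\delta(z)^2|\partial\overline\partial\Psi(z,z)|&\lesssim\delta(z)\sum_IV(w_I)\,\Theta(z,w_I)\,\Gamma(z,w_I)^{2N-2}\\
&\lesssim\omega(z)\sup_I\Theta(z,w_I)=o(\omega(z)).
\end{align*}
A harmonic function on the right half-plane that is comparable to $\re\zeta$ is a multiple of $\re\zeta$. Polarization proves \eqref{eq:limit}.

It follows that $g_a$ and $e_a^{n+1}$ both tend to $(2/(\zeta+1))^{n+1}$ locally uniformly. So the observation applies as $R\to\infty$. We must also treat the derivatives at the origin in \eqref{eq:norm}. If $g_a$ is defined by the same formula for all $|a|\ge1/2$, then $W(a)^{-1/2}(g_a-e_a^{n+1})^{(k)}(0)$ is in $L^2(\tau)$ there, by \eqref{eq:Bessel} and Lemma~\ref{lem:synthesis}. Its norm over the far points tends to $0$.

Thus the far part of $S-S_{n+1}$ is as small as we wish. We now fix $R$, and let constants depend on it.

\emph{Near points.} Enumerate the arcs so that $\ell_I$ is non-increasing. Let $\Psi_I=1-\sum F_J$, where $J$ runs over the predecessors of $I$, and put
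\[
k_I=\frac{\Psi_I(w_I,w_I)^{1/2}}{\Psi_I(\cdot,w_I)}.
\]
This is a unit vector in $\HH(1/\Psi_I)$. By the Schur product theorem,
\[
\frac1{\Psi_I-F_I}-\frac1{\Psi_I}\succeq\frac{F_I}{\Psi_I^2}\succeq(b_Ik_I^2\otimes b_Ik_I^2)\,E_I.
\]
The left-hand sides sum to $K-1$. Consequently,
\begin{equation}\label{eq:near}
\Big\|\sum_Ib_Ik_I^2\,P_I\Big\|_{\HH(K)}^2\le\sum_I\|P_I\|_{\HH(E_I)}^2\qquad(P_I\in\HH(E_I)).
\end{equation}

By \eqref{eq:diagonal}, $\Psi_I(w_I,w_I)\approx\omega(w_I)$. Since $1-\Psi_I\succeq0$ and $\Psi_I(z,z)>0$, we have $2\re\Psi_I(z,w_I)\ge\Psi_I(w_I,w_I)$. For $p=z\wedge w_I$ we have $V(p)\lesssim V(w_I)$, so Lemma~\ref{lem:derivatives} gives
\[
|\partial^k\Psi_I(z,w_I)|\lesssim V(p)^k\kappa(z)^{k-1}\lesssim\omega(w_I)\,D_k^{w_I}(z)\qquad(1\le k\le m).
\]
Therefore $\Psi_I(\cdot,w_I)/\omega(w_I)$ has type $(w_I,-1)$, and its reciprocal has type $(w_I,0)$. Since $c=\omega^2/W$, we can write
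\[
b_Ik_I^2=W(w_I)^{-1/2}\,e_{w_I}^N/G_I,
\]
where $G_I$ has type $(w_I,-2)$ and $1/G_I$ has type $(w_I,0)$.

Assign each near point $a$ to the first $I$ such that $w_I$ is within distance $R$ of $a$. For $0<\varepsilon<1$ and $r=1-\varepsilon\ell_I$, define
\[
Q_a=e_a^{n+1}e_{w_I}^{-N}G_I,\qquad g_a(z)=\frac{e_{w_I}(z)^N}{G_I(z)}\,Q_a(rz).
\]
Then $Q_a$ has type $(w_I,1)$, so $\|Q_a\|_{H^2}^2\lesssim\ell_I$. Restricting \eqref{eq:coeff} to $1/\varepsilon\le s\le2/\varepsilon$ shows that the $k$th coefficient of $E_I$ is at least $\ell_Ir^{2k}/C_\varepsilon$. Hence the functions $Q_a(r\,\cdot)$ have norm in $\HH(E_I)$ bounded by a constant depending on $\varepsilon$. The points assigned to a given $I$ form a set of bounded $\tau$-measure, on which $W\approx W(w_I)$. By \eqref{eq:near}, the near part of $S$ is therefore bounded into $\HH(K)$.

Finally, $g_a$ has type $(w_I,N)$ uniformly in $\varepsilon$. By \eqref{eq:molecule}, $H\lesssim\Theta^{3/2}$ uniformly in $\varepsilon$. From $|Q_a'|\lesssim1/\ell_I$ we get
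\[
|g_a-e_a^{n+1}|\lesssim\varepsilon\,\Gamma(\cdot,a)^N.
\]
By Cauchy's estimates, the observation applies as $\varepsilon\to0$, and the derivatives at the origin contribute $O(\varepsilon)$. So the near part of $S-S_{n+1}$ is also as small as we wish.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:upper} and~\ref{prop:lower} and the closed graph theorem, $\HH(K)=\HB(W)$ with equivalent norms. It remains to normalize $K$. Write $\sum F_I(z,z')=\langle b(z),b(z')\rangle$, where $b$ maps $\D$ into the open unit ball of $\ell^2$. The function $\phi=\langle b(\cdot),b(0)\rangle$ is a multiplier of $\HH(K)$ of norm at most $\|b(0)\|<1$. Hence $1-\phi$ is an invertible multiplier. Composing $b$ with an automorphism of the ball that sends $b(0)$ to $0$ produces the normalized CNP kernel
\[
\frac{(1-\phi)\otimes(1-\phi)}{1-\|b(0)\|^2}\,K.
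\]
Its space is $(1-\phi)\HH(K)=\HB(W)$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Higher order Dirichlet type spaces}

Condition (3) can often be checked without computing $\kappa$.

\begin{theorem}\label{thm:sum}
Let $W=W_1+W_2$, where $W_1$ and $W_2$ are regular weights, one of which may be omitted. Suppose that $W_1$ is superharmonic and that $W_2/\delta^s$ is increasing for some $s\in[0,1)$. Then $\HB(W)$ is a complete Pick space.
\end{theorem}
\begin{proof}
Let $A$ be given by Lemma~\ref{lem:regular} for $W_2/\delta^s$, and choose $\theta>0$ with $\sigma=s+A\theta<1$. For $a\in\D$, consider the self-map of $\D$ given by
\[
\phi_a(z)=z\exp\big(-\delta(a)^\theta(1-\overline az)^{1-\theta}\big).
\]
Put $w=\phi_a(z)$ and $h=\delta(a)^\theta\rho(z,a)^{1-\theta}\lesssim\rho(z,a)$. Then $\delta(w)\approx\delta(z)+h$ and $|w-z|\lesssim h$. Hence $\Gamma(z,w)\approx1$, and $\omega(z)\lesssim\omega(w)\lesssim W(w)$. Also $\Gamma(a,w)\gtrsim\Gamma(z,a)^\theta$, so Lemma~\ref{lem:regular}(b) gives $W_2(w)\lesssim W_2(a)\Gamma(z,a)^{-\sigma}$. The superharmonic function
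\[
u_a=W_1\circ\phi_a+W_2(a)\re e_a^{-\sigma}
\]
therefore satisfies $\omega\lesssim u_a$ and $u_a(a)\lesssim W(a)$. A constant multiple of the regularized infimum of the $u_a$ satisfies condition (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
If $\mu_k\ne0$, then $U_k=\delta^{1-k}P[\mu_k]$ is a regular weight. The integer $k$ is admissible for it, because
\[
\Gamma_{2,2k-1/2}(z,w)\,\delta(z)^{1-k}\lesssim\delta(w)^{1-k}\,\Theta(z,w)^{3/2}
\]
and $P[\mu_k]$ is harmonic. By Lemma~\ref{lem:synthesis}, the space in question is $\HB(W_1+W_2)$, where $W_1=\delta+U_1$ and $W_2=\sum_{k\ge2}U_k$. The weight $W_1$ is superharmonic. The weight $W_2$ is increasing, since $P[\mu_k]/\delta=\int\rho(\cdot,y)^{-2}d\mu_k(y)$. Apply Theorem~\ref{thm:sum} with $s=0$.
\end{proof}

\subsection{Radial weights and the endpoint}

For rotation invariant spaces we obtain a necessary and sufficient substitute for Kaluza's condition. It involves only the averages of the coefficients.

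\begin{corollary}\label{cor:radial}
Let $K(z,w)=\sum a_n(z\overline w)^n$, where $a_n>0$ and $a_k\approx a_n$ for $n\le k\le2n$. Put $\alpha_n=(a_0+\dots+a_n)/(n+1)$. Then $\HH(K)$ is a complete Pick space if and only if $\sup_{k\ge n}\alpha_k/\alpha_n<\infty$, the supremum being taken over all such pairs.
\end{corollary}
\begin{proof}
Choose a radial regular weight with $W(x_{1/n})\approx1/(na_n)$ for $n\ge1$. For large $m$, \eqref{eq:norm} gives $\|z^n\|^2\approx1/a_n$, so $\HH(K)=\HB(W)$. Moreover, $V(x_{1/n})\approx1/\alpha_n$. The stated condition thus says that $V$ is increasing, and it is necessary by Lemma~\ref{lem:increasing}. Conversely, if $V$ is increasing, then $\omega\approx\inf_s\omega(x_s)(1+\delta/s)$, which is superharmonic.
\end{proof}

Without symmetry, it is not enough that $V$ be increasing. In the following example both $V$ and $W/\delta$ are increasing, so Theorem~\ref{thm:sum} also fails for $s=1$.

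\begin{proposition}
The space with squared norm $|f(0)|^2+\int_\D|f'|^2\,|1-z|\,dA$ is not a complete Pick space.
\end{proposition}
\begin{proof}
The weight $W=|1-z|$ satisfies $W(z)\lesssim\Gamma(z,w)^{-1}W(w)$, so $m=1$ is admissible. By integration, $\kappa\approx|1-z|^{-1}\log(2+|1-z|/\delta)$. Suppose that $u\approx1/\kappa$ is superharmonic. In the coordinate $\zeta=(1-z)/(1+z)$,
\[
u\approx\frac{|\zeta|}{\log(2/\cos\arg\zeta)}\qquad(|\zeta|\le1).
\]
On the rays $|\arg\zeta|=\beta<\pi/2$ we then have $u\ge\Lambda_\beta\re\zeta$, where $\Lambda_\beta\to\infty$ as $\beta\to\pi/2$. Take $1<q<\pi/(2\beta)$. By the minimum principle, $u\ge\Lambda_\beta(\re\zeta-C_\beta\re\zeta^q)$ in the truncated sector between the rays. Letting $\zeta\downarrow0$ along the real axis gives $\Lambda_\beta\lesssim1$, a contradiction.
\end{proof}

\subsection{Factorization and interpolation}

Finally, we record what the theory of CNP kernels gives for these spaces. The three statements below are proved for normalized CNP kernels in \cite{AHMR17}, \cite{Har23} and \cite{AHMR19a}, respectively. Each is unaffected by passing to an equivalent norm.

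\begin{corollary}
Let $W$ be a regular weight such that $1/\kappa$ is comparable to a superharmonic function, and let $\HH=\HB(W)$ have kernel $K$.
\begin{enumerate}
\item Every function in $\HH$ is a quotient of two multipliers of $\HH$.
\item Every function in the weak product $\HH\odot\HH$ is a product of two functions in $\HH$.
\item A sequence $(z_i)$ is interpolating for the multiplier algebra of $\HH$ if and only if
\[
\sup_{i\ne j}\frac{|K(z_i,z_j)|^2}{K(z_i,z_i)K(z_j,z_j)}<1
\quad\text{and}\quad
\sum_i\frac{|f(z_i)|^2}{\kappa(z_i)}\lesssim\|f\|^2\quad(f\in\HH).
\]
\end{enumerate}
\end{corollary}

\end{document}
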